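\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\def\la{\lambda}
\def\al{\alpha}
\def\be{\beta}
\def\si{\sigma}
\def\om{\omega}
\def\e{\varepsilon}
\def\de{\delta}
\def\G{\Gamma}
\def\NN{{\mathbb N}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\FF{{\mathbb F}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cE{{\mathcal E}}
\def\PPT{{\rm PPT}}
\def\PPTP{{\rm PPTP}}
\def\NE{{\rm NE}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\begin{document}
\title[Many states for the price of one]{The PPT entanglement cost and many states for the price of one}
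\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the entanglement cost under PPT operations, with asymptotically vanishing error, is not additive. The violation is as large as it can be: for every $t$ there are $t$ states, each costing at least one ebit, whose tensor product costs at most $1+\e$ ebits. The same is true for PPT-preserving and for non-entangling operations. Moreover, additivity fails already for maximally correlated states, on which the LOCC cost is additive.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rho$ be a state on a tensor product $H_A\otimes H_B$ of finite-dimensional Hilbert spaces, and let $\Phi_M$ be the maximally entangled state on $\CC^M\otimes\CC^M$. Given a class $\cO$ of bipartite channels, the \emph{entanglement cost} $E_\cO(\rho)$ is the infimum of the rates $r>0$ for which there are $\Lambda_n\in\cO$ with
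\begin{equation}\label{cost}
\bigl\|\Lambda_n(\Phi_{M_n})-\rho^{\otimes n}\bigr\|_1\to0,\qquad M_n=2^{\lfloor rn\rfloor}.
\end{equation}
Thus $E_\cO(\rho)$ is the number of ebits spent per copy when $\rho$ is produced in bulk.

The original choice of $\cO$ is the class of local operations and classical communication (LOCC). Its most studied relaxation is the class $\PPT$ of channels which remain completely positive after conjugation by the partial transpose \cite{Rains,APE}. Two further relaxations are the class $\PPTP$ of channels preserving the set of states with positive partial transpose, and the class $\NE$ of non-entangling channels, which preserve the set of separable states; see \cite{BD,LR}.

Different states can be prepared separately, and unwanted states can be discarded. Hence
\begin{equation}\label{trivial}
\max_{j}E_\PPT(\rho_j)\le E_\PPT(\rho_1\otimes\dots\otimes\rho_t)\le\sum_{j=1}^tE_\PPT(\rho_j).
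\end{equation}
The additivity problem asks whether the second inequality is always an equality. We show that it is not, and that for suitable states it is the \emph{first} inequality which is nearly an equality.

We begin with an account of what is known. Two questions go under the name of additivity in this subject:

(a) whether a given single-copy quantity is additive, so that it equals the asymptotic rate,

and

(b) whether the asymptotic rate is itself additive on products of different states.

A counterexample in the sense (b) is harder to obtain, since it requires a lower bound which holds for every number of copies of a state and yet does not survive tensoring with another state.

The LOCC cost is the regularized entanglement of formation, by a theorem of Hayden, Horodecki and Terhal \cite{HHT}. Here question (a) was answered in the negative by Hastings \cite{Hastings}, through the equivalences of Shor \cite{Shor}. A negative answer to (b) has been deduced by Schmitt \cite[Section 2.1]{Schmitt} from a recently announced counterexample to the additivity of the classical capacity. On maximally correlated states, that is, states of the form $\sum_{i,j}a_{ij}\kb{ii}{jj}$, the LOCC cost is additive \cite{VDC,WY}.

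For PPT channels the picture is complete if the error in \eqref{cost} is required to be zero. The zero-error cost was introduced by Audenaert, Plenio and Eisert \cite{APE}, and expressed as a regularized semidefinite program by Wang and Wilde \cite{WW}. Lami, Mele and Regula \cite{LMR} proved that it is computable and additive on all pairs of states, and a single-letter formula is given in \cite{MSL}.

Much less is known about the cost \eqref{cost}, with vanishing error. Lower bounds were found by Wang and Duan \cite{WD} and by Lami and Regula \cite{LR}, who used them to prove that entanglement manipulation is irreversible. These bounds rest on witnesses whose tensor products are again witnesses, so they cannot detect a failure of (b). Parentin and Ganardi \cite{PG} have recently shown that correlations and catalysts do not lower $E_\PPT$, and that a strong converse holds. They note that the additivity of $E_\PPT$ is equivalent to its strong superadditivity, and record it as an open problem \cite[Supplemental Material, after (S267)]{PG}.

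Our main result solves this problem. Here and below $\cO$ stands for any of the three classes $\PPT$, $\PPTP$ and $\NE$. The states we construct do not depend on the choice of the class.

\begin{theorem}\label{T1}
Let $t\in\NN$, $\gamma>0$ and $\e>0$. Then there exist bipartite states $\rho_1,\dots,\rho_t$ such that
$$
\gamma\le E_\cO(\rho_j)\le E_\cO(\rho_1\otimes\dots\otimes\rho_t)\le(1+\e)\gamma,\qquad j=1,\dots,t.
$$
\end{theorem}

The states are explicit, and the gap can be made proportional to the number of qubits, see Theorem \ref{quant}. It follows that no superadditive lower bound approximates $E_\cO$ within a constant factor, and that a local measurement can multiply $E_\cO$ by an arbitrarily large factor, whatever its outcome (Corollaries \ref{nobound} and \ref{measure}).

For fixed states $\si_1,\dots,\si_s$, the PPT cost of $\si_1^{\otimes n_1}\otimes\dots\otimes\si_s^{\otimes n_s}$ is a nondecreasing, subadditive and homogeneous function of $(n_1,\dots,n_s)$. Up to an arbitrarily small error, nothing else can be said about it.

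\begin{theorem}\label{T2}
Let $F:\RR_+^s\to\RR_+$ be nondecreasing in each variable, subadditive, positively homogeneous, and positive outside the origin. Then for every $\e>0$ there exist bipartite states $\si_1,\dots,\si_s$ such that
$$
F(n_1,\dots,n_s)\le E_\cO\bigl(\si_1^{\otimes n_1}\otimes\dots\otimes\si_s^{\otimes n_s}\bigr)\le(1+\e)F(n_1,\dots,n_s)
$$
for all integers $n_1,\dots,n_s\ge0$.
\end{theorem}

The same method applies to maximally correlated states, where both the LOCC cost and the zero-error PPT cost are additive.

\begin{theorem}\label{T3}
For every $\e\in(0,1/2)$ there exist maximally correlated states $\rho$ and $\si$ such that
$$
E_\cO(\si)\ge\Bigl(\frac12-\e\Bigr)E_\cO(\rho)>0\qquad\text{and}\qquad E_\cO(\si\otimes\rho)\le(1+\e)E_\cO(\rho).
$$
\end{theorem}

The proofs exploit the fact that the output of a channel has to be positive. We construct a state $\rho$ such that $\rho^{\otimes n}=L+R$, where $L$ is cheap but not positive, and the remainder $R$ is expensive but has exponentially small trace norm. A witness which is almost positive, but exponentially large in norm, shows that every \emph{positive} approximant of $\rho^{\otimes n}$ is expensive. In the presence of a second state $\si$, however, the term $\si^{\otimes n}\otimes R$ can be replaced by a majorant $S\otimes|R|$ with $S$ separable. This preserves positivity and changes the state very little. The cost of $\si$ and the cost of $R$ now occur in different summands, so only the larger of the two is paid.

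The dimensions in our examples are very large, and we do not try to reduce them. Our results say nothing about the LOCC cost, nor about operations which are only asymptotically non-entangling. The proofs are self-contained.

\section{Notation}

All Hilbert spaces are complex and finite-dimensional, and logarithms are to the base $2$. We write $\|Y\|$ for the operator norm and $\|Y\|_1$ for the trace norm of an operator $Y$. The positive and negative parts of a selfadjoint $Y$ are $Y_+$ and $Y_-$, and $|Y|=Y_++Y_-$. Tensor factors are reordered without comment. A tensor product of bipartite systems is regarded as bipartite, with all first factors on one side.

For an operator $Y$ on $H_A\otimes H_B$, let $Y^\G=\G(Y)$ be its partial transpose on $H_B$. Note that $\tr(XY)=\tr(X^\G Y^\G)$. We call $Y$ \emph{separable} if it is a sum of operators $a\otimes b$ with $a,b\ge0$. A channel $\Lambda$ belongs to $\PPT$ if $\G\circ\Lambda\circ\G$ is completely positive. A \emph{local channel} is a convex combination of channels of the form $\Lambda_A\otimes\Lambda_B$.

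We use the negativity norm \cite{VW} and the projective cross norm \cite{Rudolph}:
$$
\|Y\|_\G=\|Y^\G\|_1,\qquad
\|Y\|_\pi=\min\Bigl\{\sum_i\|a_i\|_1\|b_i\|_1:\ Y=\sum_ia_i\otimes b_i\Bigr\}.
$$
Both norms dominate $|\tr Y|$, are submultiplicative under tensor products, and do not increase under local channels.

Graphs are finite and have no loops. A graph is identified with its vertex set $\Omega$, and $g\sim h$ means that $g$ and $h$ are adjacent. Let $Y=(Y_{gh})$ be a matrix indexed by a Cartesian product $\Omega_1\times\dots\times\Omega_l$ of vertex sets. We denote by $\deg Y$ the maximum, and by $\ord Y$ the minimum, of
$$
\#\{i:\ g_i\sim h_i\}
$$
over the pairs $(g,h)$ with $Y_{gh}\ne0$. In particular, $\deg I=0$.

For $S\subset\{1,\dots,n\}$ we write $a^{\otimes S}\otimes b^{\otimes S^c}$ for the $n$-fold tensor product having $a$ in the positions from $S$ and $b$ in the others.

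\section{Preliminaries}

For a bipartite state $\rho$ and $\nu\in\{\G,\pi\}$ put
$$
e_\nu(\rho)=\inf\ \limsup_{n\to\infty}\frac1n\log\|\om_n\|_\nu,
$$
where the infimum is taken over all sequences of \emph{positive} operators $\om_n$ with $\|\om_n-\rho^{\otimes n}\|_1\to0$. Since $\tr\om_n\to1$, one may equally require the $\om_n$ to be states.

The three costs lie between $e_\G$ and $e_\pi$. This follows from well-known one-shot estimates, cf.\ \cite{APE,BD,LR}, and from the comparison of the cross norm with the robustness of Vidal and Tarrach \cite{VT}. We include the short proofs.

\begin{lemma}\label{robust}
For every nonzero selfadjoint operator $Y$ on $H_A\otimes H_B$ there is a separable state $G$ such that both operators $2\|Y\|_\pi G\pm Y$ are separable.
\end{lemma}

\begin{proof}
By the singular value decomposition, $Y=\sum_ic_i\,x_i\otimes y_i$, where $c_i>0$, $\sum_ic_i=\|Y\|_\pi$, and $x_i=\kb{a_i}{a_i'}$, $y_i=\kb{b_i}{b_i'}$ for some unit vectors. Let
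$$
D_i=\bigl(\kb{a_i}{a_i}+\kb{a_i'}{a_i'}\bigr)\otimes\bigl(\kb{b_i}{b_i}+\kb{b_i'}{b_i'}\bigr).
$$
Average $\kb{v}{v}$, where $v=(a_i+\zeta a_i')\otimes(b_i\pm\bar\zeta b_i')$, over the three cube roots of unity $\zeta$. The result is $D_i\pm(x_i\otimes y_i+x_i^*\otimes y_i^*)$, which is therefore separable. Since $Y=Y^*$, the operators $\frac12\sum_ic_iD_i\pm Y$ are separable. It remains to note that $\frac12\sum_ic_iD_i$ is separable and has trace $2\|Y\|_\pi$.
\end{proof}

\begin{proposition}\label{sandwich}
For every bipartite state $\rho$,
$$
e_\G(\rho)\le E_\cO(\rho)\le e_\pi(\rho).
$$
\end{proposition}

\begin{proof}
We have $\Phi_M=M^{-1}\sum_{i,j}\kb ij\otimes\kb ij$, so $\|\Phi_M\|_\pi\le M$. By Lemma \ref{robust}, $\Phi_M=Z_1-Z_2$ with $Z_1,Z_2$ separable and $\tr Z_1+\tr Z_2\le2M$. If $\Lambda\in\cO$, then $\Lambda(Z_i)^\G\ge0$. Hence $\|\Lambda(\Phi_M)\|_\G\le2M$, and the first inequality follows.

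Let now $\om$ be a state, let $G$ be given by Lemma \ref{robust} for $Y=\om$, and let $M\ge2\|\om\|_\pi+1$. The channel
$$
\Lambda(\xi)=\tr(\Phi_M\xi)\,\om+\tr\bigl((I-\Phi_M)\xi\bigr)\,G
$$
maps $\Phi_M$ to $\om$. Recall that $\Phi_M^\G=(P_{\rm s}-P_{\rm a})/M$, where $P_{\rm s}$ and $P_{\rm a}$ are the projections onto the symmetric and antisymmetric subspaces. Thus
$$
\Lambda(\xi)=\tr(P_{\rm s}\xi^\G)\,G_{\rm s}+\tr(P_{\rm a}\xi^\G)\,G_{\rm a},
$$
where
$$
G_{\rm s}=\frac{(M-1)G+\om}{M}\qquad\text{and}\qquad G_{\rm a}=\frac{(M+1)G-\om}{M}
$$
are separable states. So $\Lambda$ maps every state with positive partial transpose to a separable state, and $\Lambda\in\PPTP\cap\NE$. Moreover, $\G\circ\Lambda\circ\G$ is the completely positive map $\xi\mapsto\tr(P_{\rm s}\xi)G_{\rm s}^\G+\tr(P_{\rm a}\xi)G_{\rm a}^\G$, so $\Lambda\in\PPT$. Applying this to states $\om_n$ approximating $\rho^{\otimes n}$, we obtain the second inequality.
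\end{proof}

For $r>0$, write $\rho\to_r\si$ if there are local channels $\Lambda_n$ such that
$$
\bigl\|\Lambda_n(\rho^{\otimes\lceil rn\rceil})-\si^{\otimes n}\bigr\|_1\to0.
$$
In this case, if the $\om_n$ approximate $\rho^{\otimes n}$, then the $\Lambda_n(\om_{\lceil rn\rceil})$ approximate $\si^{\otimes n}$. Therefore
\begin{equation}\label{convert}
\rho\to_r\si\quad\Longrightarrow\quad e_\nu(\si)\le r\,e_\nu(\rho).
\end{equation}
Since $\rho\otimes\si\to_1\rho$, $\rho\to_l\rho^{\otimes l}$ and $\rho^{\otimes l}\to_{1/l}\rho$, we get
\begin{equation}\label{homog}
e_\nu(\rho)\le e_\nu(\rho\otimes\si),\qquad e_\nu(\rho^{\otimes l})=l\,e_\nu(\rho),\quad l\in\NN.
\end{equation}

We shall also use mixtures with a classical flag held by both parties. For $0<\la\le1$ let
$$
\rho^{(\la)}=\la\kb{11}{11}\otimes\rho+(1-\la)\kb{00}{00}\otimes\tau,
$$
where $\tau$ is a fixed product state.

\begin{lemma}\label{flags}
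Let $\rho,\rho_1,\dots,\rho_t$ be bipartite states. Then

{\rm(i)} $\rho^{(\la)}\to_r\rho$ for $r>1/\la$;

{\rm(ii)} $\rho_1\otimes\dots\otimes\rho_t\to_r\rho_1^{(\la)}\otimes\dots\otimes\rho_t^{(\la)}$ for $r>\la$;

{\rm(iii)} $\rho_1\otimes\dots\otimes\rho_t\to_r\frac1t\sum_{j}\kb{jj}{jj}\otimes\rho_j$ for $r>1/t$, the $\rho_j$ being embedded in a common space by local isometries.
\end{lemma}

\begin{proof}
In (i) each party keeps the first $n$ systems whose flag is $1$. In (ii) and (iii) the parties draw all the flags by shared randomness, and insert a copy of $\rho_j$ wherever a flag calls for one. If the supply runs out, they output a fixed product state. By the law of large numbers, the probability of this tends to zero.
\end{proof}

\section{Hamming graphs: witnesses and approximants}\label{hamming}

This section deals with scalar matrices only. Entanglement enters in the next one, where $\deg$ and $\ord$ are turned into upper and lower bounds for the cost.

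Fix $\de\in(0,1)$ and integers $k,m\ge2$. The Hamming graph is the set $\Omega=\{1,\dots,m\}^k$, two points being adjacent if they differ in exactly one coordinate. Let $P_i$ be the projection on $\CC^\Omega=(\CC^m)^{\otimes k}$ which averages over the $i$-th coordinate, and put
$$
P=P_1+\dots+P_k.
$$
The $P_i$ commute, so the spectrum of $P$ is contained in $\{0,1,\dots,k\}$. The adjacency matrix of $\Omega$ is $mP-kI$. Our basic object is the density matrix
\begin{equation}\label{p}
p=\frac{P}{\tr P}=\frac{mP}{k|\Omega|}.
\end{equation}
It is the uniform mixture of the uniform superpositions over the axis-parallel lines of $\Omega$. Let $\Pi$ be the projection onto its range.

We first construct an almost positive matrix of almost full order. The formula is a truncated inclusion-exclusion sum. Corrected tensor powers of a dual witness are a familiar tool in direct product theorems, cf.\ \cite{Sherstov}.

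\begin{lemma}\label{witness}
Suppose that
\begin{equation}\label{mlarge}
m\ge(4k)^{1+1/\de}.
\end{equation}
Then for every $n\in\NN$ there is a selfadjoint matrix $X_n$ indexed by $\Omega^n$ such that
$$
\ord X_n\ge(1-\de)n,\qquad\|X_n\|\le(2k)^n,\qquad X_n\ge\Pi^{\otimes n}-2^{-n}I.
$$
\end{lemma}

\begin{proof}
Let
$$
x=\frac{mP-kI}{m-k}\qquad\text{and}\qquad\eta=\frac{k}{m-k}.
$$
Then $x=-\eta I$ on $\ker P$. Since $m\ge2k$, the eigenvalues of $x$ on the range of $\Pi$ lie in $[1,2k]$, and
$$
2\eta\le\frac{4k}m\le(4k)^{-1/\de}<1.
$$
Define
$$
X_n=\sum_{|S|\le\de n}\bigl(\eta(I-\Pi)\bigr)^{\otimes S}\otimes x^{\otimes S^c}.
$$
The matrix $x$ is a multiple of the adjacency matrix, and it occurs at least $(1-\de)n$ times in each summand. So $\ord X_n\ge(1-\de)n$.

Let $v=v_1\otimes\dots\otimes v_n$ be a product of eigenvectors of $P$, exactly $j$ of which lie in $\ker P$. Let $\mu\in[1,(2k)^n]$ be the product of the eigenvalues of $x$ on the other $n-j$ vectors. The summand indexed by $S$ annihilates $v$ unless $v_i\in\ker P$ for all $i\in S$. Hence $v$ is an eigenvector of $X_n$ with the eigenvalue
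$$
\mu\,\eta^j\sum_{0\le i\le\min\{j,\de n\}}\binom ji(-1)^{j-i}.
$$
If $j=0$, that is, on the range of $\Pi^{\otimes n}$, this equals $\mu$. If $1\le j\le\de n$, it vanishes. If $j>\de n$, its modulus is at most
$$
(2k)^n(2\eta)^j\le(2k)^n(2\eta)^{\de n}\le2^{-n}.
$$
There is an orthonormal basis consisting of such vectors $v$, so the two remaining assertions follow.
\end{proof}

By Lemma \ref{witness}, for large $n$ no positive matrix of degree less than $(1-\de)n$ is close to $p^{\otimes n}$. Without positivity the situation is quite different.

\begin{lemma}\label{signed}
For every $n\in\NN$ there are selfadjoint matrices $L$ and $R$ such that
$$
p^{\otimes n}=L+R,\qquad\deg L\le\de n,\qquad\|R\|_1\le(3k^{-\de})^n.
$$
\end{lemma}

\begin{proof}
Let $u=P_1\cdots P_k$ be the rank-one projection all of whose entries equal $1/|\Omega|$. By \eqref{p}, $p_{gh}=1/(k|\Omega|)$ whenever $g\sim h$. So the matrix $q=p-u/k$ satisfies $\deg q=0$ and $\|q\|_1\le2$. In the expansion
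$$
p^{\otimes n}=\sum_S(u/k)^{\otimes S}\otimes q^{\otimes S^c},
$$
let $L$ be the sum over $|S|\le\de n$, and let $R$ be the rest. Then $\deg L\le\de n$, and
$$
\|R\|_1\le k^{-\de n}\sum_S2^{n-|S|}=(3k^{-\de})^n. \qedhere
$$
\end{proof}

The next lemma is the source of non-additivity. It restores positivity in such a way that the remainder is multiplied by the identity, rather than by the other matrix.

\begin{lemma}\label{repair}
Let $N\in\NN$ satisfy $k^\de\ge6N$, and let $L,R$ be as in Lemma \ref{signed}. Let $c$ be a matrix of size $N^n$ with $0\le c\le2I$. Then the matrix
$$
c'=c\otimes L+2I\otimes|R|
$$
satisfies $c'\ge c\otimes p^{\otimes n}$ and $\tr c'\le\tr c+4\cdot2^{-n}$.
\end{lemma}

\begin{proof}
We have
$$
c'-c\otimes p^{\otimes n}=2I\otimes|R|-c\otimes R=(2I-c)\otimes R_++(2I+c)\otimes R_-\ge0.
$$
The trace of this matrix is at most $4N^n\|R\|_1\le4(3Nk^{-\de})^n\le4\cdot2^{-n}$.
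\end{proof}

Lemma \ref{repair} places no restriction on $m$, so it is compatible with \eqref{mlarge} and can be iterated. Set $N_0=1$, and for $j=1,\dots,t$ choose successively integers $k_j,m_j,N_j$ with
\begin{equation}\label{param}
k_j^\de\ge6N_{j-1},\qquad m_j\ge(4k_j)^{1+1/\de},\qquad N_j=N_{j-1}m_j^{k_j}.
\end{equation}
Let $\Omega_j$ be the Hamming graph with the parameters $k_j,m_j$, and let $p_j$ be the corresponding matrix \eqref{p}. Thus $N_j=|\Omega_1|\cdots|\Omega_j|$.

\begin{proposition}\label{joint}
If $2^n\ge4t$, then there is a matrix $c$ indexed by $\Omega_1^n\times\dots\times\Omega_t^n$ such that
$$
c\ge p_1^{\otimes n}\otimes\dots\otimes p_t^{\otimes n},\qquad\tr c\le1+4t2^{-n},\qquad\deg c\le(1+t\de)n.
$$
\end{proposition}

\begin{proof}
We construct by induction matrices $c_j$, $0\le j\le t$, having these properties with $j$ in place of $t$. Start with the scalar $c_0=1$. Suppose that $c_{j-1}$ has been constructed. It is positive, has size $N_{j-1}^n$ and has trace at most $2$, so $c_{j-1}\le2I$. Write $p_j^{\otimes n}=L_j+R_j$ as in Lemma \ref{signed}, and put
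$$
c_j=c_{j-1}\otimes L_j+2I\otimes|R_j|.
$$
The first two properties follow from Lemma \ref{repair}. Every matrix indexed by $\Omega_j^n$ has degree at most $n$, so
$$
\deg c_j\le\max\{\deg c_{j-1}+\de n,\ n\}\le(1+j\de)n. \qedhere
$$
\end{proof}

\section{Entanglement cost: maximal non-additivity}\label{main}

We pass from matrices to bipartite states by a variant of the twisting which defines the private states of \cite{HHHOkey}. Let $\Omega$ be a finite set, and let $V_g:\CC^D\to H_A\otimes H_B$, $g\in\Omega$, be isometries. Define an isometry
$$
\cV:\CC^\Omega\otimes\CC^D\to(\CC^\Omega\otimes H_A)\otimes(\CC^\Omega\otimes H_B),\qquad\cV(|g\rangle\otimes\xi)=|gg\rangle\otimes V_g\xi.
$$
The associated \emph{twisting} is the map
$$
\Theta(Y)=\frac1D\,\cV(Y\otimes I)\cV^*=\frac1D\sum_{g,h}Y_{gh}\,\kb{gg}{hh}\otimes V_gV_h^*.
$$
It preserves positivity and the trace. Its \emph{weights} are
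$$
\al(g,h)=\frac1D\|V_gV_h^*\|_\pi\qquad\text{and}\qquad\be(g,h)=\|(V_gV_h^*)^\G\|.
$$
A tensor product of twistings is a twisting over the product of the index sets. Its weight $\be$ is the product of the weights $\be$ of the factors, and its weight $\al$ is at most the product of their weights $\al$.

\begin{lemma}\label{twist}
For every matrix $X$ and every nonzero positive matrix $Y$ indexed by $\Omega$,
$$
\|D\,\Theta(X)^\G\|=\max_{g,h}|X_{gh}|\,\be(g,h),\qquad
\|\Theta(Y)\|_\pi\le|\Omega|\,(\tr Y)\max_{Y_{gh}\ne0}\al(g,h).
$$
\end{lemma}

\begin{proof}
We have
$$
D\,\Theta(X)^\G=\sum_{g,h}X_{gh}\,\kb{gh}{hg}\otimes(V_gV_h^*)^\G.
$$
The summands have mutually orthogonal ranges, and so do their adjoints. This gives the equality. Further, $\|\Theta(Y)\|_\pi\le\sum_{g,h}|Y_{gh}|\al(g,h)$ by the triangle inequality, and $|Y_{gh}|\le(Y_{gg}+Y_{hh})/2$.
\end{proof}

\begin{proposition}\label{lower}
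Let $\Omega$ be a Hamming graph satisfying \eqref{mlarge}, let $p$ be given by \eqref{p}, and let $K\ge1$. Let $\Theta$ be a twisting over $\Omega$ such that $\be\le1$ everywhere and $\be(g,h)\le1/K$ for $g\sim h$. Then
$$
e_\G(\Theta(p))\ge(1-\de)\log K-\log(2k).
$$
\end{proposition}

\begin{proof}
Let $\rho=\Theta(p)$, let $X_n$ be given by Lemma \ref{witness}, and put
$$
W_n=D^n\Theta^{\otimes n}(X_n),\qquad Q_n=D^n\Theta^{\otimes n}(\Pi^{\otimes n}).
$$
Then $Q_n$ is the projection onto the range of $\rho^{\otimes n}$, and $W_n\ge Q_n-2^{-n}I$. The entries of $X_n$ are at most $(2k)^n$ in modulus, and $\ord X_n\ge(1-\de)n$. So Lemma \ref{twist} gives
$$
\|W_n^\G\|\le(2k)^nK^{-(1-\de)n}.
$$
Suppose that $\om_n\ge0$ and $\|\om_n-\rho^{\otimes n}\|_1\to0$. Then
$$
\|W_n^\G\|\,\|\om_n\|_\G\ge\tr(W_n\om_n)\ge\tr(Q_n\om_n)-2^{-n}\tr\om_n,
$$
and the right-hand side tends to $1$. The assertion follows.
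\end{proof}

Note that the positivity of $\om_n$ is essential here. The norm of $W_n$ is exponentially large, so closeness in the trace norm alone gives no control of $\tr(W_n\om_n)$.

It remains to find a twisting in which the edges of a given graph are expensive and all other pairs are free. To each edge we attach a register, which its two endpoints copy in mutually unbiased bases, as in the flower states of \cite{HHHOlock}. All other vertices leave this register with the first party.

\begin{lemma}\label{shield}
For every graph $\Omega$ with edge set $\cE$ and every $K\in\NN$ there is a twisting over $\Omega$ with $\dim H_A=\dim H_B=K^{2|\cE|}$ such that
\begin{align*}
\al(g,h)&\le K,\quad\be(g,h)=1/K&&\text{if }g\sim h,\\
\al(g,h)&\le1,\quad\ \be(g,h)=1&&\text{otherwise, including }g=h.
\end{align*}
\end{lemma}

\begin{proof}
Let $d=K^2$, and let $(f_j)$ be the Fourier basis of $\CC^d$, so that $|\langle i|f_j\rangle|=1/K$. Define isometries $T_0,T_1,T_2:\CC^d\to\CC^d\otimes\CC^d$ by
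$$
T_0\xi=\xi\otimes|1\rangle,\qquad T_1|i\rangle=|ii\rangle,\qquad T_2f_j=|jj\rangle.
$$
Then
\begin{align*}
T_0T_0^*&=\sum_i\kb ii\otimes\kb11,&T_1T_1^*=T_2T_2^*&=\sum_i\kb ii\otimes\kb ii,\\
T_1T_0^*&=\sum_i\kb ii\otimes\kb i1,&T_2T_0^*&=\sum_j\kb j{f_j}\otimes\kb j1.
\end{align*}
Each of these operators has cross norm at most $d$, and its partial transpose is a nonzero partial isometry. The same holds for their adjoints. Thus
\begin{equation}\label{free}
\|T_aT_b^*\|_\pi\le d,\qquad\|(T_aT_b^*)^\G\|=1\qquad\text{if }\{a,b\}\ne\{1,2\}.
\end{equation}
On the other hand, $T_1T_2^*=\sum_{i,j}\langle i|f_j\rangle\,\kb{ii}{jj}$, and the partial transpose of this operator is $\sum_{i,j}\langle i|f_j\rangle\,\kb{ij}{ji}$. Hence
\begin{equation}\label{paid}
\|T_aT_b^*\|_\pi\le dK,\qquad\|(T_aT_b^*)^\G\|=1/K\qquad\text{if }\{a,b\}=\{1,2\}.
\end{equation}

Orient the edges arbitrarily. For $g\in\Omega$ and $e\in\cE$, let $a(g,e)$ be $1$ if $g$ is the tail of $e$, be $2$ if $g$ is the head of $e$, and be $0$ otherwise. Set $D=d^{|\cE|}$ and
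$$
V_g=\bigotimes_{e\in\cE}T_{a(g,e)}.
$$
We have $\{a(g,e),a(h,e)\}=\{1,2\}$ if and only if $e$ joins $g$ and $h$. So $V_gV_h^*$ has exactly one factor of the type \eqref{paid} if $g\sim h$, and none otherwise. All its other factors are of the type \eqref{free}, and the lemma follows.
\end{proof}

We can now prove a quantitative form of the main result.

\begin{theorem}\label{quant}
Let $t\in\NN$ and $\de\in(0,1)$. There is a constant $C=C(t,\de)$ with the following property. For every $K\in\NN$ there exist bipartite states $\rho_1,\dots,\rho_t$ of local dimensions at most $CK^C$ such that
\begin{align*}
e_\G(\rho_j)&\ge(1-\de)\log K-C,\qquad j=1,\dots,t,\\
e_\pi(\rho_1\otimes\dots\otimes\rho_t)&\le(1+t\de)\log K+C.
\end{align*}
\end{theorem}

\begin{proof}
Choose the parameters as in \eqref{param}. They do not depend on $K$. Let $\Theta_j$ be the twisting over $\Omega_j$ given by Lemma \ref{shield}, and let $\rho_j=\Theta_j(p_j)$. The bound on the dimensions is clear, and the lower estimate is Proposition \ref{lower}.

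Let $2^n\ge4t$, let $c$ be given by Proposition \ref{joint}, and put
$$
\om_n=\bigl(\Theta_1^{\otimes n}\otimes\dots\otimes\Theta_t^{\otimes n}\bigr)(c).
$$
Then $\om_n\ge(\rho_1\otimes\dots\otimes\rho_t)^{\otimes n}\ge0$, and so
$$
\bigl\|\om_n-(\rho_1\otimes\dots\otimes\rho_t)^{\otimes n}\bigr\|_1=\tr c-1\le4t2^{-n}.
$$
By Lemma \ref{shield}, the weight $\al$ of the product twisting is at most $K^{\deg c}$ at every nonzero entry of $c$. Therefore Lemma \ref{twist} gives
$$
\|\om_n\|_\pi\le2N_t^{\,n}K^{(1+t\de)n},
$$
which proves the upper estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We show that there are states $\rho_1,\dots,\rho_t$ with
\begin{equation}\label{strong}
e_\G(\rho_j)\ge\gamma\quad(j=1,\dots,t),\qquad e_\pi(\rho_1\otimes\dots\otimes\rho_t)\le(1+\e)\gamma.
\end{equation}
Choose $\de$ with $1+t\de<(1+\e)(1-\de)$. Then choose $K$ so large that the numbers
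$$
a=(1-\de)\log K-C\qquad\text{and}\qquad b=(1+t\de)\log K+C
$$
satisfy $a\ge\gamma$ and $b\le(1+\e)a$. Let $\tau_1,\dots,\tau_t$ be the states given by Theorem \ref{quant}, let $\la=\gamma/a$, and put $\rho_j=\tau_j^{(\la)}$. By \eqref{convert} and parts (i) and (ii) of Lemma \ref{flags},
$$
e_\G(\rho_j)\ge\la a=\gamma,\qquad e_\pi(\rho_1\otimes\dots\otimes\rho_t)\le\la b\le(1+\e)\gamma.
$$
This is \eqref{strong}. The outer inequalities of the theorem now follow from Proposition \ref{sandwich}. The middle one holds because each class $\cO$ is closed under discarding output subsystems.
\end{proof}

\begin{corollary}\label{nobound}
Let $f$ be a real function of bipartite states such that $f\le E_\cO$ and $f(\rho\otimes\si)\ge f(\rho)+f(\si)$ for all $\rho,\si$. Then for every $\eta>0$ there is a state $\rho$ with $E_\cO(\rho)\ge1/\eta$ and $f(\rho)\le\eta$.
\end{corollary}

\begin{proof}
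Apply Theorem \ref{T1} with $\gamma=1/\eta$, $\e=1$ and $t\ge2/\eta^2$. Then $\sum_jf(\rho_j)\le2/\eta$, so $f(\rho_j)\le\eta$ for some $j$.
\end{proof}

The link between the additivity of an entanglement cost and its monotonicity on average was pointed out in \cite{BHPV}. In our setting it gives the following.

\begin{corollary}\label{measure}
For every $\eta>0$ there are a state $\tau$ with $E_\cO(\tau)\le\eta$ and a local projective measurement, every outcome of which turns $\tau$ into a state of cost at least $1/\eta$.
\end{corollary}

\begin{proof}
Take states satisfying \eqref{strong} with $\gamma=1/\eta$, $\e=1$ and $t\ge2/\eta^2$, and let $\tau=\frac1t\sum_j\kb{jj}{jj}\otimes\rho_j$. By Lemma \ref{flags}(iii), $e_\pi(\tau)\le2\gamma/t\le\eta$. Measuring the flag leaves one of the states $\kb{jj}{jj}\otimes\rho_j$. It remains to use \eqref{homog} and Proposition \ref{sandwich}.
\end{proof}

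\begin{proof}[Proof of Theorem \ref{T2}]
Let $(1+\e')^2=1+\e$ with $\e'>0$. The function $F(|x_1|,\dots,|x_s|)$ is a norm on $\RR^s$ which is invariant under changes of signs. Hence there is a compact set $Z\subset\RR_+^s$ such that
$$
F(x)=\max_{z\in Z}\langle z,x\rangle,\qquad x\in\RR_+^s.
$$
Round the coordinates of each $z\in Z$ up to integer multiples of a small $\gamma>0$. This produces finitely many vectors $\gamma a_1,\dots,\gamma a_t$, where the $a_j=(a_{j1},\dots,a_{js})$ have nonnegative integer coordinates. For $\gamma$ small enough and all $x\in\RR_+^s$,
\begin{equation}\label{poly}
F(x)\le\gamma\max_j\langle a_j,x\rangle\le F(x)+\gamma\sum_ix_i\le(1+\e')F(x).
\end{equation}

Let $\rho_1,\dots,\rho_t$ satisfy \eqref{strong} with $\e'$ in place of $\e$, and put $\si_i=\bigotimes_j\rho_j^{\otimes a_{ji}}$. Given $x=(n_1,\dots,n_s)$, let $l_j=\langle a_j,x\rangle$ and $l=\max_jl_j$. Then
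$$
\si:=\bigotimes_i\si_i^{\otimes n_i}=\bigotimes_j\rho_j^{\otimes l_j}.
$$
This state has a tensor factor $\rho_j^{\otimes l}$ for some $j$, and it is itself a tensor factor of $(\rho_1\otimes\dots\otimes\rho_t)^{\otimes l}$. By \eqref{homog} and Proposition \ref{sandwich},
$$
l\gamma\le e_\G(\si)\le E_\cO(\si)\le e_\pi(\si)\le(1+\e')\,l\gamma.
$$
Together with \eqref{poly}, this proves the theorem.
\end{proof}

\section{Entanglement cost: maximally correlated states}

Let $U_g$, $g\in\Omega$, be unitary matrices of size $D$. Put $V_g=TU_g^*$, where $T|i\rangle=|ii\rangle$. The corresponding twisting maps density matrices to maximally correlated states, and
$$
V_gV_h^*=\sum_{i,j}(U_g^*U_h)_{ij}\,\kb{ii}{jj}.
$$
Suppose that all nonzero entries of $U_g^*U_h$ have the same modulus $1/\kappa$. Then each row has $\kappa^2$ of them, and so
\begin{equation}\label{flat}
\al(g,h)\le\kappa,\qquad\be(g,h)=1/\kappa.
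\end{equation}
In particular, $\al(g,g)\le1$ and $\be(g,g)=1$.

Non-adjacent pairs can no longer be made free in general, since the number of nonzero entries per row is submultiplicative. They can, however, be made half as expensive as the edges. We use bases given by quadratic forms, as in \cite{WF}, and choose the forms by a Jordan--Wigner construction.

\begin{lemma}\label{bases}
Let $\Omega$ be a graph with at least two vertices. There are arbitrarily large $K\in\NN$ and unitary matrices $U_g$, $g\in\Omega$, with the following property. For $g\ne h$, the nonzero entries of $U_g^*U_h$ have modulus $K^{-2}$ if $g\sim h$, and $K^{-1}$ otherwise.
\end{lemma}

\begin{proof}
Order the vertices. On the vector space over $\FF_3$ with a basis $(b_v)$ indexed by $v\in\FF_2^\Omega$, define
$$
S_gb_v=(-1)^{\sum_{h<g,\,h\sim g}v_h}\,b_{v+1_g},
$$
where $1_g$ is the indicator of $g$. Each $S_g$ is a signed permutation matrix with $S_g^2=I$, hence it is symmetric. The matrices $S_g$ and $S_h$ anticommute if $g\sim h$, and commute otherwise.

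If $g\sim h$, then $(S_g-S_h)^2=2I$, so $S_g-S_h$ is invertible. If $g\ne h$ are not adjacent, then $S_gS_h$ is an involution which interchanges $b_v$ and $b_{v+1_g+1_h}$ up to a sign. So the rank of $S_g-S_h=S_g(I-S_gS_h)$ is half the dimension. These properties are preserved when all $S_g$ are replaced by direct sums of the same number of copies. Thus we may assume that their size $s$ is arbitrarily large and divisible by $4$.

Let $\zeta=\exp(2\pi i/3)$ and
$$
U_g=\Bigl(3^{-s/2}\zeta^{\,x^{\mathsf T}S_gx+x^{\mathsf T}y}\Bigr)_{x,y\in\FF_3^s}.
$$
This is the product of a diagonal unitary matrix and a Fourier matrix. With $S=S_h-S_g$, every entry of $U_g^*U_h$ has the form $3^{-s}\sum_x\zeta^{x^{\mathsf T}Sx+x^{\mathsf T}w}$ for some $w\in\FF_3^s$. Its squared modulus is
$$
3^{-2s}\sum_{x,z}\zeta^{\,2x^{\mathsf T}Sz+z^{\mathsf T}Sz+z^{\mathsf T}w}=3^{-s}\sum_{z\in\ker S}\zeta^{\,z^{\mathsf T}w}\in\{0,\,3^{-\rank S}\}.
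$$
So the lemma holds with $K=3^{s/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $\de\in(0,1)$. Let $\Omega$ be a Hamming graph with $k^\de\ge12$ which satisfies \eqref{mlarge}, and let $p$ be given by \eqref{p}. Let $\Theta$ be the twisting defined by the matrices of Lemma \ref{bases}, and put $\rho=\Theta(p)$. By \eqref{flat} and Proposition \ref{lower}, applied with $K^2$ in place of $K$,
\begin{equation}\label{mc1}
e_\G(\rho)\ge2(1-\de)\log K-\log(2k).
\end{equation}

The second state is a flower state \cite{HHHOlock}; see \cite{SL} for a recent study of the costs of such states. Let $\Theta_0$ be the twisting over $\{0,1\}$ defined by the identity matrix and the Fourier matrix of size $K^2$. Let $p_0$ be the $2\times2$ matrix with all entries $1/2$, and put $\si=\Theta_0(p_0)$. We estimate its cost by a bounded witness, as in \cite{LR}. The operator
$$
W=K^2\,\Theta_0\bigl(\kb01+\kb10\bigr)
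$$
satisfies $\|W\|=1$ and $\tr(W\si)=1$. By Lemma \ref{twist} and \eqref{flat}, $\|W^\G\|=1/K$. If $\|\om_n-\si^{\otimes n}\|_1\to0$, then $K^{-n}\|\om_n\|_\G\ge\tr(W^{\otimes n}\om_n)\to1$. Hence
\begin{equation}\label{mc2}
e_\G(\si)\ge\log K.
\end{equation}

Next, apply Lemma \ref{repair} with $N=2$ and $c=p_0^{\otimes n}$. It gives the matrix
$$
c'=p_0^{\otimes n}\otimes L+2I\otimes|R|\ge p_0^{\otimes n}\otimes p^{\otimes n},\qquad\tr c'\le1+4\cdot2^{-n}.
$$
So the operators $\om_n=(\Theta_0^{\otimes n}\otimes\Theta^{\otimes n})(c')$ are positive and approximate $(\si\otimes\rho)^{\otimes n}$. We estimate the weight $\al$ of the product twisting by \eqref{flat}. At a nonzero entry of $p_0^{\otimes n}\otimes L$ it is at most $K^n\cdot K^{n+\deg L}\le K^{(2+\de)n}$. At a nonzero entry of $I\otimes|R|$ it is at most $K^{2n}$. By Lemma \ref{twist},
$$
\|\om_n\|_\pi\le(2|\Omega|)^n(\tr c')\,K^{(2+\de)n},
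$$
and therefore
\begin{equation}\label{mc3}
e_\pi(\si\otimes\rho)\le(2+\de)\log K+\log(2|\Omega|).
\end{equation}

The graph $\Omega$ depends only on $\de$. So for $K$ large enough, \eqref{mc1}--\eqref{mc3} and Proposition \ref{sandwich} yield $E_\cO(\si)\ge\log K$ and
$$
(2-3\de)\log K\le E_\cO(\rho)\le E_\cO(\si\otimes\rho)\le(2+2\de)\log K.
$$
It remains to take $\de$ small enough.
\end{proof}

\end{document}
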